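# Critical δ-shell Dirac operators on arbitrary smooth closed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Dirac operator with a critical δ-shell interaction has a point $z_*$ of essential spectrum in the mass gap. Among closed curves, the nature of this point was known only for the circle. We show that for every smooth closed curve eigenvalues accumulate at $z_*$ from both sides, at a rate given by the total absolute curvature. For curves of positive curvature we obtain a four-term expansion. The point $z_*$ is not an eigenvalue for an open dense set of curves, but it is an eigenvalue for some smooth curves. We also count the eigenvalues near critical coupling, with bounded error.

## 1. Introduction and results

Let $\Sigma\subset\mathbb R^2$ be a $C^\infty$ simple closed curve of length $\ell$, with interior $\Omega_+$, exterior $\Omega_-$ and outer unit normal $n$. Let $s$ be counterclockwise arc length and $\kappa$ the curvature, so that $\int_\Sigma\kappa\,ds=2\pi$. Fix $m>0$.

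For $\eta,\tau\in\mathbb R$, the operator $H=H_{\eta,\tau}$ acts as $-i\sigma\cdot\nabla+m\sigma_3$ in $\Omega_\pm$. Its domain consists of the $\psi=\psi_+\oplus\psi_-$ with $\psi_\pm,\ \sigma\cdot\nabla\psi_\pm\in L^2(\Omega_\pm;\mathbb C^2)$ whose traces satisfy
$$-i(\sigma\cdot n)(\psi_+-\psi_-)=\tfrac12(\eta+\tau\sigma_3)(\psi_++\psi_-)\quad\text{in }H^{-1/2}(\Sigma).\tag{1.1}$$
The coupling is *critical* if $\eta^2-\tau^2=4$. In that case put
$$z_*=-\tau m/\eta,\qquad \mu_*=\sqrt{m^2-z_*^2}=2m/|\eta|.$$

### Known results

Behrndt, Holzmann, Ourmières-Bonafos and Pankrashkin [3, Theorems 1.1 and 1.2] proved that $H$ is self-adjoint. For non-critical coupling, its spectrum in $(-m,m)$ consists of finitely many eigenvalues of finite multiplicity. For critical coupling,
$$\sigma_{\rm ess}(H)=(-\infty,-m]\cup\{z_*\}\cup[m,\infty).$$

Borrelli, Carimati and Fermi [6, Theorem 1.2 and Corollary 1.2] treated the critical case on a **circle** by separation of variables. They showed that $z_*$ and $\pm m$ are not eigenvalues, and that a double sequence of eigenvalues $z_k=z_*-2m/(\eta^2k)+\cdots$ accumulates at $z_*$. They made three conjectures.

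1. For a generic smooth curve, $z_*$ is an accumulation point of eigenvalues but not an eigenvalue.
2. For every closed curve, the number of discrete eigenvalues diverges as the coupling becomes critical.
3. The accumulation law is governed by topological invariants. They suggested in particular that its first three terms are universal.

The critical essential spectrum has also been determined in three dimensions [5], in a magnetic field [4], and in bounded domains [2]. To my knowledge, the accumulation at $z_*$ has not been determined for any closed curve other than the circle.

### New results

The coupling is critical in Theorems 1–3. Eigenvalues are always counted with multiplicity.

**Theorem 1.** *For every $\Sigma$, the eigenvalues of $H$ in $(z_*,m)$ and in $(-m,z_*)$ form infinite sequences $z_1^+\ge z_2^+\ge\cdots$ and $z_1^-\le z_2^-\le\cdots$. In particular they do not accumulate at $\pm m$. Moreover*
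$$z_j^\pm=z_*\pm\frac{2m}{\eta^2}\,\frac{\mathcal T}{j}+O(j^{-3/2}),\qquad \mathcal T=\frac1{2\pi}\int_\Sigma|\kappa|\,ds .$$

We have $\mathcal T\ge1$, with equality exactly for convex curves. So the leading term detects convexity, and Conjecture 3 is false in general. The suggested universality does hold when the curvature is positive.

**Theorem 2.** *Suppose $\kappa>0$, and let $\mathcal R=\frac1{2\pi}\int_\Sigma\kappa^{-1}ds$. Apart from finitely many, the eigenvalues in $(-m,m)\setminus\{z_*\}$ are simple and can be listed as $z_k$, with $k\in\mathbb Z$ and $|k|\ge k_0$, so that*
$$\frac{z_k}m=-\frac\tau\eta-\frac2{\eta^2k}+\frac{\eta+\tau}{\eta^3k^2}+\frac{16m^2\mathcal R-(\eta+\tau)^2}{2\eta^4k^3}+O(k^{-4}).$$

For a circle of radius $R$ we have $\mathcal R=R^2$. The formula in [6] has $(8mR)^2$ in place of $(4mR)^2$. This is a slip: the Bessel expansions quoted there give
$$\frac{I_{k+1}(t)K_{k+1}(t)}{I_k(t)K_k(t)}=1-\frac1k+\frac1{k^2}-\frac{1-t^2}{k^3}+O(k^{-4}),$$
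whereas [6] prints $1-4t^2$.

Call $\Sigma$ *nondegenerate* if all zeros of $\kappa$, if any, are simple. We shall see that whether $z_*$ is an eigenvalue depends only on $\Sigma$ and $\mu_*$. Let $\mathcal E(\Sigma)\subset(0,\infty)$ be the set of values of $\mu_*$ for which it is one.

**Theorem 3.**

*(a) If $\Sigma$ is nondegenerate, then $\dim\ker(H-z_*)<\infty$. The set $\mathcal E(\Sigma)$ is bounded and has no accumulation point in $(0,\infty)$.*

*(b) Fix $m,\eta,\tau$. For a set of curves that is open and dense in the $C^\infty$ topology, none of $z_*,m,-m$ is an eigenvalue.*

*(c) For every $m>0$ and every critical $(\eta,\tau)$, there is a $C^\infty$ simple closed curve for which $z_*$ is an eigenvalue.*

Theorems 1 and 3 prove Conjecture 1 for closed curves and show that the word "generic" cannot be removed. That conjecture also mentions unbounded curves, which are not treated here. The last theorem proves Conjecture 2, with the exact rate.

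**Theorem 4.** *Let $\Sigma$ be arbitrary and put $d=\eta^2-\tau^2-4$. As $(\eta,\tau)$ tends to a critical pair with $d\neq0$, the number of eigenvalues of $H_{\eta,\tau}$ in $(-m,m)$ is*
$$\frac{4m\ell}{\pi}\left(\frac{|\eta|}{|d|}+\frac\tau d\right)+O(1).$$

Several ideas are borrowed. The monotone $\bar\partial$-forms are in the spirit of [1]. Reducing eigenvalue accumulation to a pseudodifferential operator of negative order follows the approach of Birman–Solomyak and Rozenblum; see [9, 10]. Estimate (5.4) is a one-dimensional version of the radial point estimates of Melrose and Vasy. Theorem 3(c) starts from the lemniscate solutions of the matching problem in [7].

## 2. Reduction to the curve

### Notation and standard facts

Identify $\mathbb R^2$ with $\mathbb C$. Put $\nu=n_1+in_2$ and $D=-i\,d/ds$. Then $\nu'=i\kappa\nu$, and on $\Sigma$
$$2\bar\nu\bar\partial=\partial_n-D,\qquad 2\nu\partial=\partial_n+D,\qquad \bar\nu D\nu=D+\kappa .$$

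We write $\|\cdot\|_r$ for the norm of $H^r(\Sigma)$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $\Psi^r$ for the classical pseudodifferential operators of order $r$ on $\Sigma$. Frequencies $\xi$ range over $(2\pi/\ell)\mathbb Z$. Let $\Pi_+$ project onto $\xi\ge0$, and let $\Pi_-=1-\Pi_+$.

These projections commute with all pseudodifferential operators modulo smoothing operators. The symbolic calculus can therefore be carried out separately for $\xi>0$ and $\xi<0$. In such computations, $D^{-1}$, $(D+\kappa)^{-1}$ and the like denote parametrices.

For $\operatorname{Re}\mu>0$, let $P_\pm f$ solve $\Delta u=\mu^2u$ in $\Omega_\pm$ with boundary value $f$, decaying at infinity. Put $\Lambda_\pm f=\pm\partial_nP_\pm f$. We use the following standard facts from elliptic boundary theory (see [8, Ch. 11] and [11, Ch. 7]).

- $P_\pm$ is defined on distributions and maps $H^{-1/2}(\Sigma)$ bijectively onto the space of $L^2$ solutions.
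- $\Lambda_\pm\in\Psi^1$ has principal symbol $|\xi|$. As an element of $\Psi^1$, it depends holomorphically on $\mu$ and continuously on the curve.
- For $\mu=0$, define $\Lambda_\pm(0)$ by harmonic extension, bounded at infinity. It depends continuously on the curve, and $\Lambda_\pm(0)-|D|$ is smoothing. Indeed, $\Lambda_\pm(0)=D\operatorname{sgn}(D_\varphi)$, where $\varphi$ is the boundary angle of a Riemann map.

Until Section 5, all estimates are uniform for $\mu$ in compact subsets of $(0,\infty)$.

### Two boundary operators

Define
$$A=\Lambda_+-D,\qquad B=\Lambda_-+D,\qquad \mathcal Kf=\bar\nu\bar f .$$
The map $\mathcal K$ is an antiunitary involution of $L^2(\Sigma)$. Derivatives of solutions are solutions, so
$$2\bar\partial P_+f=P_+(\nu Af),\quad 2\bar\partial P_-f=-P_-(\nu Bf),\quad 2\partial P_\pm f=P_\pm\big(\bar\nu(D\pm\Lambda_\pm)f\big).\tag{2.1}$$
On solutions, $4\partial\bar\partial=4\bar\partial\partial=\mu^2$. Hence $A$ and $B$ are invertible, and
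$$\mu^2A^{-1}=\bar\nu(\Lambda_++D)\nu,\qquad \mu^2B^{-1}=\bar\nu(\Lambda_--D)\nu.\tag{2.2}$$
For $\mu>0$ the operators $\Lambda_\pm$ commute with complex conjugation, so (2.2) says that
$$\mathcal KA\mathcal K=\mu^2A^{-1},\qquad \mathcal KB\mathcal K=\mu^2B^{-1}.\tag{2.3}$$

For $z\in(-m,m)$, put $\mu(z)=\sqrt{m^2-z^2}$ and
$$A_z=\frac{A(\mu(z))}{m+z},\qquad B_z=\frac{B(\mu(z))}{m+z}.$$
If $u\in H^1(\Omega_\pm)$ has trace $f$, Stokes' formula gives $\int_{\Omega_\pm}|2\bar\partial u|^2=\int_{\Omega_\pm}|\nabla u|^2\mp\langle Df,f\rangle$. By Dirichlet's principle,
$$\langle A_zf,f\rangle=\min_{u\in H^1(\Omega_+),\ u|_\Sigma=f}\int_{\Omega_+}\left(\frac{|2\bar\partial u|^2}{m+z}+(m-z)|u|^2\right),$$
and the same formula holds for $B_z$ with $\Omega_-$. Thus $A$ and $B$ are positive for $\mu>0$. Moreover, for $z<z'$,
$$c_1A_z\le A_{z'}\le c_2A_z,\qquad c_1B_z\le B_{z'}\le c_2B_z,\tag{2.4}$$
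where $c_1\le c_2$ are the two numbers $\frac{m+z}{m+z'}$ and $\frac{m-z'}{m-z}$. Note that $c_2\le e^{-(z'-z)/(2m)}$.

Put $\alpha=(\eta+\tau)/2$ and $\beta=(\eta-\tau)/2$. Criticality means $\alpha\beta=1$.

**Lemma 5.** *Let $\beta\ne0$, $\gamma=\frac12(\alpha+\beta^{-1})$ and $\delta=\frac12(\alpha-\beta^{-1})$. For $z\in(-m,m)$, the space $\ker(H-z)$ is isomorphic to the kernel in $H^{-1/2}\oplus H^{-1/2}$ of*
$$M(z)=\begin{pmatrix}A_z+\delta&\gamma\\ \gamma&B_z+\delta\end{pmatrix}.$$

*Proof.* For $\psi=(u,v)$, the eigenvalue equation in $\Omega_\pm$ is equivalent to
$$\Delta u=\mu(z)^2u,\qquad v=-2i\bar\partial u/(m+z).$$
So $u_\pm=P_\pm f_\pm$ with $f_\pm\in H^{-1/2}$. By (2.1), the traces $w_\pm=-i\bar\nu v_\pm|_\Sigma$ are $w_+=-A_zf_+$ and $w_-=B_zf_-$. Condition (1.1) reads
$$w_+-w_-=\alpha(f_++f_-),\qquad \beta(w_++w_-)=-(f_+-f_-).$$
Equivalently, $w_+=\delta f_++\gamma f_-$ and $-w_-=\gamma f_++\delta f_-$. This is $M(z)(f_+,f_-)=0$.

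Conversely, this equation forces $w_\pm\in H^{-1/2}$. Then $v_\pm\in L^2$, and $\psi$ lies in the domain of $H$. ∎

Define
$$G=\mu^2A^{-1}-B=\bar\nu\Lambda_+\nu-\Lambda_-+\kappa,\qquad S=\mu^2B^{-1}A^{-1}=1+B^{-1}G .\tag{2.5}$$

**Lemma 6.** *Let $\mu>0$. For $\xi>0$,*
$$G=2\kappa-\tfrac32\mu^2\kappa D^{-2}+\Psi^{-3},\qquad S-1=D^{-1}\kappa-\mu^2\kappa D^{-3}+\Psi^{-4}.\tag{2.6}$$
*The leading symbol of $B$ is $2\xi$ for $\xi>0$ and $\mu^2/(2|\xi|)$ for $\xi<0$. For both signs of $\xi$, we have $\Lambda_\pm-|D|\in\Psi^{-1}$, and $S-1\in\Psi^{-1}$ has principal symbol $\kappa/\xi$.*

*Proof.* Rewrite (2.2) as
$$\mu^2A^{-1}=2(D+\kappa)+\bar\nu A\nu,\qquad B=2D+\mu^2\nu B^{-1}\bar\nu .$$
For $\xi>0$ we know initially that $A$ and $B-2D$ have order at most $0$. The two identities show that they have order $-1$. Substituting back gives $A=\frac{\mu^2}2(D+\kappa)^{-1}+\Psi^{-3}$, and then
$$\mu^2A^{-1}=2(D+\kappa)+\tfrac{\mu^2}2(D+2\kappa)^{-1}+\Psi^{-3},\qquad B=2D+\tfrac{\mu^2}2(D-\kappa)^{-1}+\Psi^{-3}.$$
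Subtraction gives the formula for $G$. Multiplication by $B^{-1}=\frac12D^{-1}-\frac{\mu^2}8D^{-3}+\Psi^{-4}$ gives the formula for $S-1$.

Conjugation by $\mathcal K$ changes a leading symbol $p(s,\xi)$ into $\overline{p(s,-\xi)}$. The assertions for $\xi<0$ now follow from (2.3), its consequence $\mathcal KS\mathcal K=(S^*)^{-1}$, and the reality of $\Lambda_\pm$. ∎

By Lemma 6,
$$\mathcal X:=\{f\in H^{-1/2}:Bf\in H^{-1/2}\}=\Pi_+H^{1/2}\oplus\Pi_-H^{-1/2}.$$
The Fourier multiplier
$$E=2^{-1/2}\langle D\rangle^{1/2}\Pi_++2^{1/2}\mu^{-1}\langle D\rangle^{3/2}\Pi_-$$
is an isomorphism $H^1\to\mathcal X$. Since $G=B(S-1)$, Lemma 6 gives
$$EBE=D^2+\Psi^1,\qquad EGE=\tfrac12(\kappa D+D\kappa)+\Psi^0.\tag{2.7}$$
The operator $EBE$ is positive, elliptic and invertible. Hence $\langle Bf,g\rangle$ is an inner product defining the topology of $\mathcal X$. For this inner product $S$ is positive and self-adjoint, and $S-1$ is compact.

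By (2.3), the map $J=\mu^{-1}\mathcal KB=\mu B^{-1}\mathcal K$ is an antiunitary involution of $\mathcal X$, and
$$JSJ=S^{-1}.\tag{2.8}$$
So the eigenvalues of $S$ other than $1$ are numbers $\lambda_1(\mu)\ge\lambda_2(\mu)\ge\dots>1$ and their reciprocals.

For critical coupling, $\delta=0$ and $\gamma=\alpha$. Eliminating $f_+$ in Lemma 5 gives $A_zB_zf_-=\alpha^2f_-$ with $f_-\in\mathcal X$. That is,
$$\ker(H-z)\cong\ker_{\mathcal X}\big(S(\mu(z))-\theta(z)\big),\qquad \theta(z)=\frac{m-z}{\alpha^2(m+z)}.\tag{2.9}$$
The function $\theta$ decreases, with $\theta(z_*)=1$ and $\theta'(z_*)=-\eta^2/(2m)$. In particular,
$$\mathcal E(\Sigma)=\{\mu>0:\ker_{\mathcal X}G(\mu)\ne0\},\qquad \mathcal E(R\Sigma)=R^{-1}\mathcal E(\Sigma)\quad(R>0).\tag{2.10}$$

## 3. Proof of Theorem 1

**Lemma 7.** *Let $\mathcal N(\varepsilon)=\#\{j:\lambda_j(\mu)>1+\varepsilon\}$. As $\varepsilon\downarrow0$,*
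$$\mathcal N(\varepsilon)=\mathcal T/\varepsilon+O(\varepsilon^{-1/2}).$$
*If $\kappa>0$, then $\mathcal N(\varepsilon)=1/\varepsilon+O(1)$.*

*Proof.* The number $\mathcal N(\varepsilon)$ is the negative index of the form of $E(\varepsilon B-G)E$ on $H^1$. The remainders in (2.7) contribute to this form at most
$$C\varepsilon\|g\|_1\|g\|_0+C\|g\|_0^2\le\varepsilon^2\|Dg\|_0^2+C'\|g\|_0^2 .$$
The form therefore lies between the forms of the two operators
$$hD^2-\tfrac12(\kappa D+D\kappa)\pm C'=h\left[\Big(D-\frac\kappa{2h}\Big)^2-\frac{\kappa^2\mp4C'h}{4h^2}\right],\qquad h=\varepsilon\pm\varepsilon^2.$$
Since $1/h=1/\varepsilon+O(1)$, it suffices to count their negative eigenvalues.

Cut $\Sigma$ into $\lceil h^{-1/2}\rceil$ equal arcs $I$, and pick $s_I\in I$. On each arc a gauge transformation replaces $D-\kappa/(2h)$ by $D$. Also, on $I$,
$$(\kappa^2\mp4C'h)_+^{1/2}=|\kappa(s_I)|+O(h^{1/2}).$$
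By comparison with constant potentials, both the Dirichlet and the Neumann problem on $I$ have $|I|\,|\kappa(s_I)|/(2\pi h)+O(1)$ negative eigenvalues. Dirichlet–Neumann bracketing and summation over $I$ prove the first claim.

If $\kappa>0$, impose a Dirichlet condition at one point only. This changes the count by at most one. After the gauge transformation the operator is $D^2-V^2$ on $(0,\ell)$, where $V=\kappa/(2h)+O(1)$ and $V'/V=O(1)$.

By Sturm's theorem we must count the zeros of a solution of $g''+V^2g=0$. The Prüfer angle, defined by $\tan\varphi=Vg/g'$, satisfies $\varphi'=V+\frac{V'}{2V}\sin2\varphi$. So the count is $\pi^{-1}\int V\,ds+O(1)=1/h+O(1)$. ∎

Since $\mathcal T\ge1$, there are infinitely many $\lambda_j$, and
$$\lambda_j(\mu)=1+\mathcal T/j+O(j^{-3/2}).\tag{3.1}$$

The Rayleigh quotient of $S(\mu(z))/\theta(z)$ on $\mathcal X$ is $\alpha^2\langle A_z^{-1}f,f\rangle/\langle B_zf,f\rangle$. Apply (2.4) and the min–max principle at both ends of the spectrum. It follows that the functions
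$$\phi_j^\pm(z)=\log\big(\lambda_j(\mu(z))^{\mp1}/\theta(z)\big)$$
are continuous on $(-m,m)$, and that
$$\phi_j^\pm(z')-\phi_j^\pm(z)\ge(z'-z)/m\qquad(z<z').\tag{3.2}$$
So each has at most one zero. By (2.9), these zeros are exactly the eigenvalues of $H$ in $(-m,m)\setminus\{z_*\}$, with multiplicity.

We have $\phi_j^-(z_*)>0$. For fixed $z<z_*$, the sequence $\phi_j^-(z)$ decreases to $-\log\theta(z)<0$. Hence there is $j_-\ge0$ such that $\phi_j^-$ has a zero exactly when $j>j_-$. These zeros form a nondecreasing sequence tending to $z_*$ from below. In the same way, the zeros of $\phi_j^+$, $j>j_+$, form a nonincreasing sequence tending to $z_*$ from above.

Thus $\theta(z_j^\pm)^{\mp1}=\lambda_{j+j_\pm}(\mu(z_j^\pm))$. The theorem follows from (3.1), which is uniform for $\mu$ near $\mu_*$, and from $\theta'(z_*)=-\eta^2/(2m)$. ∎

## 4. Proof of Theorem 2

Write $\nu=e^{i\vartheta}$. Since $\kappa>0$, the angle $\vartheta$ is a coordinate on $\Sigma$, and $D=\kappa D_\vartheta$. For $\xi>0$, (2.6) becomes
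$$S-1=D_\vartheta^{-1}-\mu^2\kappa^{-2}D_\vartheta^{-3}+\Psi^{-4}.$$
The mean of $\kappa^{-2}$ with respect to $\vartheta$ is $\mathcal R$. So there is a smooth periodic $b$ with $D_\vartheta b=\mu^2(\mathcal R-\kappa^{-2})$.

Put $f_k=e^{ik\vartheta}(1+b/k)$ and let $k\to+\infty$. Then $\Pi_-f_k=O(k^{-\infty})$, and
$$D_\vartheta^{-1}(e^{ik\vartheta}b)=e^{ik\vartheta}\big(b/k-D_\vartheta b/k^2+O(k^{-3})\big).$$
Consequently
$$\big\|\big(S-1-k^{-1}+\mu^2\mathcal Rk^{-3}\big)f_k\big\|_{\mathcal X}\le Ck^{-4}\|f_k\|_{\mathcal X}.$$
By self-adjointness, $S$ has an eigenvalue
$$1+1/p_k(\mu)+O(k^{-4}),\qquad p_k(\mu)=k+\mu^2\mathcal R/k.\tag{4.1}$$
The reciprocal of $1+1/p$ is $1+1/(-p-1)$, and $-p_k-1=p_{-k-1}+O(k^{-2})$. By (2.8), statement (4.1) therefore also holds as $k\to-\infty$.

The equation $\theta(z)=1+1/p$ is equivalent to
$$\frac zm=-\frac\tau\eta-\frac{2}{\eta^2\big(p+\frac{\eta+\tau}{2\eta}\big)}.\tag{4.2}$$
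Let $\hat z_k$ be given by (4.2) with $p=p_k(\mu_*)$. Then $\mu(\hat z_k)=\mu_*+O(1/k)$, so by (4.1) one of the numbers $\phi_j^\pm(\hat z_k)$ is $O(k^{-4})$. By (3.2), $H$ has an eigenvalue $z_k=\hat z_k+O(k^{-4})$. Expanding (4.2), with $\mu_*^2=4m^2/\eta^2$, gives the stated formula.

The $z_k$ are distinct for large $|k|$, because their spacing is of order $k^{-2}$. Now let $z$ and $p$ be related by (4.2), with $|p|$ large. By Section 3 and the second part of Lemma 7, there are $|p|+O(1)$ eigenvalues in $(-m,z)$ if $z<z_*$, and in $(z,m)$ if $z>z_*$. The same interval contains $|p|+O(1)$ of the $z_k$. So only finitely many eigenvalues, counted with multiplicity, are unaccounted for. ∎

## 5. Proof of Theorem 3(a) and (b)

In Steps 1–4 the curve is nondegenerate.

### Step 1. The kernel is smooth and finite-dimensional

For $r\in\mathbb N_0$ we have the following form of Hardy's inequality:
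$$g\in L^2,\ \ \kappa g\in H^{r+1}\quad\Longrightarrow\quad \|g\|_r\le C_r\|\kappa g\|_{r+1}.\tag{5.1}$$
Indeed, $a=\kappa g$ vanishes at each zero of $\kappa$, since $g\in L^2$. Near such a zero, placed at $s=0$, write $a(s)/s=\int_0^1a'(ts)\,dt$ and apply Minkowski's inequality.

Put $E_1=\Pi_+-\Pi_-B^{-1}$ and $E_2=\Pi_++A\Pi_-$. These operators are triangular with respect to $\Pi_\pm$. For $\mu>0$, the blocks $\Pi_-B^{-1}\Pi_-$ and $\Pi_-A\Pi_-$ are positive and elliptic of order one on the range of $\Pi_-$. So $E_1$ is injective on distributions, and $E_2:H^{1/2}\to\mathcal X$ is an isomorphism.

By (2.3), $B^{-1}GA=-\mathcal KG\mathcal K$. Hence (2.6) gives, for both signs of $\xi$,
$$\widehat G(\mu):=\tfrac12E_1GE_2=\kappa+Q(\mu),\qquad Q(\mu)\in\Psi^{-2}.$$
If $g\in L^2$ and $\widehat Gg=0$, then (5.1) yields $\|g\|_{r+1}\le C_r\|g\|_r$ for every $r$. Thus $\ker_{\mathcal X}G=E_2\ker\widehat G$ is finite-dimensional and consists of smooth functions.

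### Step 2. An expansion uniform in $\mu\ge1$

Put $\rho=(\xi^2+\mu^2)^{1/2}$ and $\omega=\xi/\rho$. We claim that for fixed $a\in C^\infty(\Sigma)$,
$$e^{-i\xi s}\Lambda_\pm(ae^{i\xi s})=\rho a+\omega Da\mp\tfrac\kappa2(1-\omega^2)a+\rho^{-1}C_\pm(\omega)a+O(\rho^{-2})\tag{5.2}$$
in $C^\infty(\Sigma)$, uniformly in $\xi$ and $\mu\ge1$. Here $C_\pm(\omega)$ is a differential operator, polynomial in $\omega$, with $C_\pm(0)=\frac12D^2-\frac18\kappa^2$.

In $\Omega_+$, let $t$ be the distance to $\Sigma$. Near $\Sigma$,
$$\Delta=\partial_t^2-\frac\kappa{1-\kappa t}\partial_t+\Big(\frac1{1-\kappa t}\partial_s\Big)^2 .$$
On functions $e^{i\xi s}V(s,y)$ with $y=\rho t$, the operator $\rho^{-2}(\Delta-\mu^2)$ has the expansion $\partial_y^2-1+\sum_{j\ge1}\rho^{-j}L_j$. The coefficients of the $L_j$ are polynomial in $y$ and $\omega$, and
$$L_1=-\kappa\partial_y-2\kappa\omega^2y-2\omega D,\qquad L_2|_{\omega=0}=-\kappa^2y\partial_y-D^2 .$$

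Set $V_0=ae^{-y}$. For $j\ge1$, let $V_j$ be the decaying solution of
$$(1-\partial_y^2)V_j=F_j:=\sum_{i=1}^jL_iV_{j-i},\qquad V_j|_{y=0}=0 .$$
Each $V_j$ is $e^{-y}$ times a polynomial in $y$ and $\omega$, and $\partial_yV_j|_{y=0}=\int_0^\infty e^{-y}F_j\,dy$. This gives
$$\partial_yV_1|_{y=0}=\tfrac\kappa2(1-\omega^2)a-\omega Da .$$
For $\omega=0$ we have $V_1=\frac\kappa2aye^{-y}$, and so $\partial_yV_2|_{y=0}=\frac18\kappa^2a-\frac12D^2a$.

Take a long partial sum of $e^{i\xi s}\sum\rho^{-j}V_j$ and cut it off in $t$. It solves the equation up to an arbitrarily high power of $\rho^{-1}$, in any prescribed Sobolev norm. The Dirichlet resolvent $(\mu^2-\Delta)^{-1}$ has Sobolev operator norms polynomially bounded in $\mu\le\rho$, so the correction to the exact solution is negligible. Since $\Lambda_+$ is given by $-\rho\partial_y$ at $y=0$, this proves (5.2) for $\Omega_+$. For $\Omega_-$, replace $\kappa$ by $-\kappa$.

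Using (5.2) with $a=\nu$ and $a=1$ in (2.5), we obtain
$$e^{-i\xi s}Ge^{i\xi s}=\kappa\omega(1+\omega)+\rho^{-1}c(s,\omega)+O(\rho^{-2}),\qquad c(s,0)=\tfrac12(\kappa^2-i\kappa'),\tag{5.3}$$
with $c$ polynomial in $\omega$.

### Step 3. There is no kernel for large $\mu$

Say that a family of operators $L_\mu$, $\mu\ge1$, is *uniformly of order $j$* if the functions $\langle\xi\rangle^{-j}e^{-i\xi s}L_\mu e^{i\xi s}$ form a bounded set in $C^\infty(\Sigma)$. Its Fourier matrix entries are then $O(\langle\xi\rangle^j\langle\xi-\xi'\rangle^{-\infty})$. It follows that:

- $L_\mu:H^{r+j}\to H^r$ is uniformly bounded, by Schur's test;
- $\Pi_\pm L_\mu\Pi_\mp$ is uniformly smoothing;
- $[D,L_\mu]$ is again uniformly of order $j$.

Let $R_\mu$ be uniformly of order $0$. We claim that for all large $N$, all smooth $h$ and all $\mu\ge1$,
$$\|h\|_N\le C_N\big(\|(\kappa D+R_\mu)h\|_N+\|h\|_0\big).\tag{5.4}$$
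Put $F=(\kappa D+R_\mu)h$ and $g=D^Nh$. In $L^2$,
$$D^NF=\kappa Dg-iN\kappa'g+R_\mu g+O_N(\|h\|_{N-1}).$$
Pair with $\kappa'g$ and take imaginary parts. Since $\operatorname{Im}\langle\kappa Dg,\kappa'g\rangle=\frac12\int(\kappa\kappa')'|g|^2$, we get
$$N\|\kappa'g\|_0^2\le C_0\|g\|_0^2+C_N(\|F\|_N+\|h\|_{N-1})\|g\|_0,$$
with $C_0$ independent of $N$ and $\mu$. Computing $D^{N-1}F$ gives $\|\kappa g\|_0\le C_N(\|F\|_N+\|h\|_{N-1})$. Choose $N$ with $N\min(\kappa^2+\kappa'^2)>2C_0$. The two inequalities then give $\|g\|_0\le C_N(\|F\|_N+\|h\|_{N-1})$, and interpolation yields (5.4).

Let $e_\mu(\xi)=\rho/(\mu(1+|\omega|))$. Then $\frac12\le e_\mu\le\langle\xi\rangle$, and $e_\mu\to1$ pointwise as $\mu\to\infty$. By (5.3), the operator $L_\mu=\mu G\,e_\mu(D)$ satisfies
$$e^{-i\xi s}L_\mu e^{i\xi s}=\kappa\xi\,\frac{1+\omega}{1+|\omega|}+r_\mu(s,\xi).$$
Here $r_\mu$ defines a family $R_\mu$ uniformly of order $0$, and $r_\mu(\cdot,\xi)\to c(\cdot,0)$ as $\mu\to\infty$ for each fixed $\xi$.

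Suppose $\ker G(\mu)\ne0$. By (2.8) the kernel is invariant under the antilinear involution $J$. So it contains a smooth $f$ with $Jf=f$ and $\|f\|_0=1$. Put $h=e_\mu(D)^{-1}f$. Since $L_\mu h=0$,
$$(\kappa D+R_\mu)\Pi_+h=L_\mu\Pi_+h=\Pi_-L_\mu\Pi_+h-\Pi_+L_\mu\Pi_-h .$$
The right side is bounded in $C^\infty$, uniformly in $\mu$. By (5.4), so is $\Pi_+h$, and hence so is $\Pi_+f$.

The relation $Jf=f$ reads $\bar f=\mu^{-1}\nu Bf$, and $\mu^{-1}\nu B$ is uniformly of order $1$ by (5.2). So $\Pi_+\bar f$, and therefore $\Pi_-f$, is also uniformly bounded in $C^\infty$.

If such $f$ existed for a sequence $\mu\to\infty$, a subsequence would converge in $C^\infty$ to some $f_\infty\ne0$. Passing to the limit in $L_\mu h=0$ gives
$$\kappa Df_\infty+\tfrac12(\kappa^2-i\kappa')f_\infty=0,\qquad\text{hence}\qquad(\kappa\nu f_\infty^2)'=0 .$$
The constant $\kappa\nu f_\infty^2$ is nonzero, because $f_\infty\ne0$ and the zeros of $\kappa$ are isolated. Thus $\kappa$ and $f_\infty$ vanish nowhere. But $\nu$ has winding number $1$, so $\kappa\nu f_\infty^2$ has odd winding number and cannot be constant. This contradiction shows that $\mathcal E(\Sigma)$ is bounded.

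### Step 4. Discreteness

By (2.2), $Q(\mu)$ is a holomorphic family of classical pseudodifferential operators on $\operatorname{Re}\mu>0$. Its symbol components of degree greater than $-2$ vanish for real $\mu$, hence for all $\mu$.

Let $\mathcal D=\{g\in L^2:\kappa g\in H^1\}$, with norm $\|\kappa g\|_1$. By (5.1) and its proof, $\mathcal D$ embeds continuously in $L^2$. Moreover, multiplication by $\kappa$ maps $\mathcal D$ isometrically onto the $H^1$ functions vanishing at the zeros of $\kappa$. The operator $Q(\mu):\mathcal D\to H^1$ is compact, so $\widehat G(\mu):\mathcal D\to H^1$ is Fredholm.

By Step 3, some $\widehat G(\mu_0)$ is injective, and so it has a bounded left inverse $L$. By the analytic Fredholm theorem,
$$L\widehat G(\mu)=1+L\big(Q(\mu)-Q(\mu_0)\big)$$
is invertible outside a set with no accumulation point in $\operatorname{Re}\mu>0$. This proves (a).

### Step 5. Generic curves

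Let $\mathcal O_1$ be the set of nondegenerate curves with $\mu_*\notin\mathcal E(\Sigma)$. Nondegenerate curves form an open set. They are dense by Thom's transversality theorem, since $\kappa=\kappa'=0$ has codimension two in the space of 3-jets. By (a) and (2.10), a nondegenerate curve has dilates in $\mathcal O_1$ with ratio arbitrarily close to $1$. So $\mathcal O_1$ is dense.

To see that it is open, let $\Sigma_j\to\Sigma$, with $\Sigma$ nondegenerate and $\mu_*\in\mathcal E(\Sigma_j)$. Identify the curves by normalized arc length, and take $g_j\in\ker\widehat G_{\Sigma_j}(\mu_*)$ with $\|g_j\|_0=1$. The constants in Step 1 are uniform for large $j$, so $g_j$ is bounded in $H^1$. A subsequence converges in $L^2$ to a nonzero element of $\ker\widehat G_\Sigma(\mu_*)$. Hence $\Sigma\notin\mathcal O_1$.

For the thresholds, note that charge conjugation $\mathcal C\psi=\sigma_1\bar\psi$ satisfies
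$$\mathcal CH_{\eta,\tau}\mathcal C=-H_{-\eta,\tau}.\tag{5.5}$$
If $m$ is an eigenvalue, the computation in Lemma 5 applies with $\mu=0$. It shows that $4m^2\alpha^2$ is an eigenvalue of $A(0)B(0)$. By (5.5), if $-m$ is an eigenvalue, then $4m^2\beta^2$ is an eigenvalue of $A(0)B(0)$.

The operator $A(0)B(0)$ is smoothing, because $(|D|-D)(|D|+D)=0$. It depends continuously on $\Sigma$, and a dilation by $R$ multiplies its eigenvalues by $R^{-2}$. So the curves for which neither number is an eigenvalue form an open dense set $\mathcal O_2$. The set $\mathcal O_1\cap\mathcal O_2$ proves (b). ∎

## 6. Proof of Theorem 3(c)

By (2.10), it suffices to find one smooth curve with $\mathcal E(\Sigma)\ne\emptyset$. For small $\mu>0$ we construct $\Sigma$ and nonzero $u_\pm\in L^2(\Omega_\pm)$, with smooth traces $f_\pm$, such that
$$2\bar\partial u_\pm=\pm\mu\bar u_\pm\ \text{ in }\Omega_\pm,\qquad \bar f_+=\nu f_-.\tag{6.1}$$
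Then $\Delta u_\pm=\mu^2u_\pm$, and (2.1) gives $Af_+=\mu f_-$ and $Bf_-=\mu f_+$. Thus $Sf_-=f_-$, as required.

Let $\mathbb T$ be the unit circle and $\mathbb E=\{|\zeta|>1\}$. In this section $\Pi_\pm$ are the frequency projections on $\mathbb T$. Call a function $h$ *equivariant* if $h(e^{2\pi i/3}\zeta)=e^{2\pi i/3}h(\zeta)$.

We seek $\Omega_-=Z(\mathbb E)$, where $Z$ is conformal and $Z'=Y^2$. Put $U=Y\cdot(u_-\circ Z)$ on $\mathbb E$ and $F=Y\cdot(u_+\circ Z)$ on $\mathbb T$. Since $\nu\circ Z=\zeta Y/\bar Y$, the conditions in (6.1) that involve $u_-$ become
$$2\bar\partial U=-\mu|Y|^2\bar U\ \text{ in }\mathbb E,\qquad F=\bar\zeta\bar U\ \text{ on }\mathbb T.\tag{6.2}$$

### Step 1. Solutions for $\mu=0$

The function $Z_0(\zeta)=\zeta(1+\frac12\zeta^{-3})^{1/3}$ maps $\mathbb E$ conformally onto the exterior of the lemniscate $|x^3-\frac12|=1$. It is bi-Lipschitz on $\overline{\mathbb E}$, and $Z_0'=Y_0^2$ with $Y_0=\zeta/Z_0$.

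For $t\in[-1,1]$, and an integer $N$ to be chosen, let
$$g_t(w)=(2+tw)^N,\qquad p_t(x)=x\,g_t(x^3-\tfrac12).$$
With $u_+=p_t$, problem (6.2) for $\mu=0$ is solved by
$$F_0=\zeta g_t(\zeta^3),\qquad U_0=\zeta^{-2}g_t(\zeta^{-3}).$$

Let $q_0(t)=\|u_+\|_{L^2(\Omega_+)}^2-\|u_-\|_{L^2(\Omega_-)}^2$ for this solution. Substituting $w=x^3-\frac12$ in the first integral and $w=\zeta^{-3}$ in the second gives
$$q_0(t)=\frac13\int_{|w|<1}|g_t(w)|^2\Big(|w+\tfrac12|^{-2/3}-|w|^{-4/3}|1+\tfrac w2|^{-2/3}\Big)\,dA(w).$$
The weight is integrable. It has the sign of
$$|w|^4|1+\tfrac w2|^2-|w+\tfrac12|^2=(1-|w|^2)\Big(\tfrac34-(1+|w|^2)|1+\tfrac w2|^2\Big).$$
Inside the disc this is positive near $w=-1$ and negative near $w=1$. On the closed disc, $|2\pm w|$ attains its maximum only at $w=\pm1$. We can therefore fix $N$ so large that
$$q_0(-1)>0>q_0(1).\tag{6.3}$$

### Step 2. The ansatz for $\mu>0$

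Write $p_t=\sum a_kx^k$. The $a_k$ are real, and only $k\equiv1\pmod3$ occur. With $x=re^{i\varphi}$, define
$$u_+(x)=\sum_ka_k\,k!\,(2/\mu)^k\Big(I_k(\mu r)e^{ik\varphi}+I_{k+1}(\mu r)e^{-i(k+1)\varphi}\Big).$$
For all $k\in\mathbb Z$ we have $2\bar\partial\big(I_k(\mu r)e^{ik\varphi}\big)=\mu I_{k+1}(\mu r)e^{i(k+1)\varphi}$. Hence $2\bar\partial u_+=\mu\bar u_+$ on $\mathbb C$. The function $u_+$ is equivariant and smooth in $(x,t,\mu)$, and it equals $p_t$ at $\mu=0$.

Let $\mathcal Y$ be the closed span of $\zeta^{-6},\zeta^{-9},\dots$ in the Banach algebra $H^{3/4}(\mathbb T)$. For small $y\in\mathcal Y$, put $Y=Y_0+y$, extended holomorphically to $\mathbb E$. Let $Z$ be the equivariant primitive of $Y^2$.

The difference $Z-Z_0$ has a small Lipschitz constant. So $Z$ is univalent on $\overline{\mathbb E}$, and $\Sigma=Z(\mathbb T)$ is a regular $C^1$ Jordan curve. The function $F=Y\cdot(u_+\circ Z)\in H^{3/4}(\mathbb T)$ is equivariant and depends smoothly on $(y,t,\mu)$.

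### Step 3. The exterior equation

Let $U^\circ$ be the holomorphic extension of $\bar\zeta\,\overline{\Pi_+F}$ to $\mathbb E$. It satisfies $|U^\circ|\le C|\zeta|^{-2}$. Put $W=|Y|^2$ in $\mathbb E$ and $W=0$ in the disc. We solve
$$2\bar\partial V+\mu W\bar V=-W\overline{U^\circ}\quad\text{in }\mathbb C\tag{6.4}$$
for an equivariant $V\in H^1(\mathbb C)$. Unlabelled norms in this step are those of $L^2(\mathbb C)$.

The real-linear operator $T_\mu V=2\bar\partial V+\mu\bar V$ satisfies
$$\|T_\mu V\|^2=\|\nabla V\|^2+\mu^2\|V\|^2,\qquad T_\mu(2\partial h-\mu\bar h)=(\Delta-\mu^2)h .$$
So it is a bijection $H^1(\mathbb C)\to L^2(\mathbb C)$. It maps the equivariant functions onto the functions with equivariant conjugate. The second identity and Plancherel's theorem show that the contractions $\mu T_\mu^{-1}$ tend to $0$ strongly on $L^2$ as $\mu\to0$.

An equivariant function has mean zero on circles about the origin, so $\|V/|\zeta|\|\le\|\nabla V\|$. Since $|W-1|\le C/|\zeta|$, it follows that
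$$\|\mu(W-1)\bar V\|\le C\mu\|T_\mu V\|.$$
For small $\mu$, a Neumann series therefore solves (6.4), with $\|T_\mu V\|\le C$.

In particular, $V$ is bounded in $H^1_{\rm loc}$, hence in $L^{10}_{\rm loc}$. By (6.4) and the Calderón–Zygmund estimate, it is bounded in $W^{1,10}_{\rm loc}\subset C^{4/5}_{\rm loc}$. So $V|_{\mathbb T}$ is bounded in $H^{3/4}(\mathbb T)$, uniformly in $\mu$. The same estimates, applied to the difference of two solutions, show that $V|_{\mathbb T}\in H^{3/4}(\mathbb T)$ is Lipschitz in $(y,t)$, uniformly in $\mu$.

The function $U=U^\circ+\mu V\in H^1(\mathbb E)$ solves the differential equation in (6.2). The error in the boundary condition is
$$\Phi:=F-\bar\zeta\bar U=\Pi_-F-\mu\bar\zeta\bar V .$$
Since $V$ is holomorphic in the disc, $\Phi$ contains only the frequencies $-2,-5,-8,\dots$.

### Step 4. Removing all frequencies but one

Let $\Pi'$ project onto the frequencies $-5,-8,\dots$. Let $\mathcal L_t:\mathcal Y\to\Pi'H^{3/4}$ be the $y$-derivative of $\Pi'F$ at $y=0$, $\mu=0$. We show that it is invertible.

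Write the variation of $Z$ in the direction $y$ as $Y_0^2v$, so that $(Y_0^2v)'=2Y_0y$. Here primes denote $\zeta$-derivatives. The map $y\mapsto v$ is an isomorphism $\mathcal Y\to\Pi'H^{7/4}$, and the chain rule gives
$$\mathcal L_ty=\Pi'\big(vF_0'+\tfrac12v'F_0\big).$$

Up to a compact operator, this is $v\mapsto\frac12\Pi'\big(g_t(\zeta^3)\,\zeta v'\big)$. The Toeplitz operator $\Pi'g_t(\zeta^3)\Pi'$ has inverse $\Pi'g_t(\zeta^3)^{-1}\Pi'$, because $g_t$ has no zeros in the closed disc. So $\mathcal L_t$ is Fredholm of index zero.

For $j\in\{-5,-8,\dots\}$, the image of $v=\zeta^j$ is $2^N(1+j/2)\zeta^j$ plus a combination of $\zeta^{j+3},\dots,\zeta^{-5}$. By induction the range contains all these monomials, so it is dense. Hence $\mathcal L_t$ is invertible.

Now $\Pi'F$ vanishes at $y=0$, $\mu=0$. The term $\mu\bar\zeta\bar V$ has size and Lipschitz constant $O(\mu)$. Therefore, for small $\mu$, the map $y\mapsto y-\mathcal L_t^{-1}\Pi'\Phi$ is a contraction of a small ball, uniformly in $t\in[-1,1]$. Its fixed point $y=O(\mu)$ is continuous in $t$. For this $y$,
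$$\Phi=c\,\zeta^{-2}\quad\text{for some }c=c(t,\mu)\in\mathbb C.$$

### Step 5. Removing the last frequency

Define $u_-$ by $U=Y\cdot(u_-\circ Z)$, and put
$$q_\mu(t)=\|u_+\|^2_{L^2(\Omega_+)}-\|u_-\|^2_{L^2(\Omega_-)}.$$
We have $\bar\partial(u_+^2)=\mu|u_+|^2$ and $\bar\partial(U^2)=-\mu|YU|^2$. By Stokes' formula,
$$\oint_{\mathbb T}F^2d\zeta=\oint_\Sigma u_+^2dx=2i\mu\|u_+\|_{L^2(\Omega_+)}^2,$$
$$\oint_{\mathbb T}(\bar\zeta\bar U)^2d\zeta=-\overline{\oint_{\mathbb T}U^2d\zeta}=2i\mu\|u_-\|_{L^2(\Omega_-)}^2 .$$
Subtract these and use $\bar\zeta\bar U=F-c\zeta^{-2}$. This gives
$$2\pi c\,\widehat F(1)=\mu\,q_\mu(t),$$
where $\widehat F(1)=2^N+O(\mu)\neq0$ is the coefficient of $\zeta$ in $F$.

The real function $q_\mu$ is continuous in $t$. For fixed $t$, as $\mu\to0$, we have $y\to0$, and $T_\mu V$ converges in $L^2$. Hence $\mu V\to0$ in $L^2$, and so $q_\mu(t)\to q_0(t)$. By (6.3), $q_\mu$ has a zero for each small $\mu$. At this zero $c=0$, so (6.2) holds.

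### Step 6. The curve is smooth

The function $a=u_+\circ Z$ has no zeros on $\mathbb T$, since it is uniformly close to $F_0/Y_0$. Suppose that $Y\in H^r(\mathbb T)$ for some $r\ge3/4$. Then $Z$ and $a$ belong to $H^{r+1}(\mathbb T)$.

The Fourier series of $Y$ converges absolutely and has only nonpositive frequencies. For $j\le0$ we have $\|\Pi_+(\zeta^ja)\|_{r+1}\le\|a\|_{r+1}$. Hence $\Pi_+F=\Pi_+(aY)\in H^{r+1}$.

On the annulus $\mathcal A=\{1<|\zeta|<2\}$, the functions $W$ and $U^\circ$ belong to the algebra $H^{r+1/2}(\mathcal A)$. The function $V$ is smooth in $\mathbb E$. Near $\mathbb T$ it differs by a holomorphic function from the Cauchy transform of $-\frac12W\,\overline{(U^\circ+\mu V)}\,1_{\mathcal A}$.

The Cauchy transform maps $H^b(\mathcal A)$ into $H^{b+1}(\mathcal A)$ for $b\ge0$; this is the transmission property [8, Chs. 10–11]. Starting from $V\in H^1(\mathcal A)$ and iterating, we obtain $V\in H^{r+3/2}(\mathcal A)$. Therefore $\Pi_-F=\mu\bar\zeta\bar V\in H^{r+1}(\mathbb T)$.

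It follows that $Y=F/a\in H^{r+1}(\mathbb T)$. By induction $Y$ is smooth, and so are $\Sigma$ and $f_\pm$. ∎

## 7. Proof of Theorem 4

In Lemma 5 we have $\delta=d/(8\beta)\to0$, while $\gamma$ stays bounded and bounded away from zero. Near a critical pair, $\beta$ has the sign of $\eta$. By (5.5), both the number of eigenvalues and the asserted formula are unchanged under $\eta\mapsto-\eta$. So we may assume $\eta d>0$, that is, $\delta>0$.

A solution of $M(z)(f_+,f_-)=0$ satisfies $(A_z+\delta)(B_z+\delta)f_-=\gamma^2f_-$. This equation is elliptic of order one, so the solution is smooth. We may therefore work in $L^2\oplus L^2$.

Let $M_0(z)$ be obtained from $M(z)$ by replacing $\Lambda_\pm$ with $|D|$. It is a matrix Fourier multiplier with eigenvalues
$$\delta+\frac{|\xi|}{m+z}\pm\sqrt{\frac{\xi^2}{(m+z)^2}+\gamma^2}.\tag{7.1}$$
By Lemma 6, $M(z)-M_0(z)$ is compact. So $M(z)$ is self-adjoint and bounded below, with essential spectrum $\{\delta\}$.

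By (2.4), the min–max values of $M(z)$ are continuous and nonincreasing in $z$. None of them vanishes on an interval, since $H$ has finitely many eigenvalues in the gap. Let $\iota(z)$ be the number of negative eigenvalues of $M(z)$. By Lemma 5, the number of eigenvalues of $H$ in $(-m,m)$ is
$$\lim_{z\uparrow m}\iota(z)-\lim_{z\downarrow-m}\iota(z).$$

*The second limit is $O(1)$.* Fix $z_0$ so close to $-m$ that $\frac{m-z_0}{\gamma^2(m+z_0)}\ge2$ for all couplings under consideration. Drop the positive term $\delta$ and complete the square in $f_+$. This bounds $\iota(z_0)$ by the negative index of $B_{z_0}-\gamma^2A_{z_0}^{-1}$. That index is at most $\#\{j:\lambda_j(\mu(z_0))>2\}$, which is finite and independent of the coupling.

*The first limit.* As $z\uparrow m$, the forms of $M(z)$ decrease on smooth functions to the form of $M(m)$, which is defined using $\Lambda_\pm(0)$. This follows from Dirichlet's principle. For $\Omega_-$ one uses that the point at infinity has zero capacity, so the infimum of $\int|\nabla u|^2$ over $H^1$ extensions is the energy of the bounded harmonic extension. The first limit is therefore the negative index of $M(m)$.

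Since $\Lambda_\pm(0)-|D|$ is smoothing,
$$M_0(m)-C\langle D\rangle^{-2}\le M(m)\le M_0(m)+C\langle D\rangle^{-2},$$
with $C$ independent of the coupling. By (7.1), the lower eigenvalue of either comparison multiplier is $\delta-m\gamma^2/|\xi|+O(\xi^{-2})$. The upper eigenvalue is positive for all but $O(1)$ frequencies.

So, up to $O(1)$, we are counting the $\xi\in(2\pi/\ell)\mathbb Z$ with $|\xi|<m\gamma^2/\delta$. Their number is $\ell m\gamma^2/(\pi\delta)+O(1)$. Finally,
$$\frac{\gamma^2}\delta=\delta+\frac{\alpha}{\beta\delta}=\delta+\frac{4(\eta+\tau)}d ,$$
and $\eta/d=|\eta|/|d|$. This proves the theorem. ∎
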